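\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\up}{\mathrm{Var}_+}
\newcommand{\Malg}{M^{\mathrm{alg}}_T}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textit{Proof of #1:}}

\begin{document}
\title{Optimal search in time inhomogeneous\\ branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how high a particle an algorithm can find in time inhomogeneous
branching Brownian motion, or in the continuous random energy model, for all
running times from superlinear to exponential. Beam search is optimal, and a
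form of this optimality holds in every branching random walk. For strictly
decreasing variances, finding the maximal particle of the branching Brownian
motion takes $\exp((c+o(1))T^{1/3}(\log T)^{2/3})$ steps, with $c$ explicit.
\end{abstract}

\section{Introduction and statement of results}

Fix a large integer $T$ and a positive function $\sigma\in C^2[0,1]$. In time
inhomogeneous branching Brownian motion (BBM), particles split in two at rate
$1$ and diffuse independently, with variance $\sigma^2(s/T)$ at time $s$. The
process starts from a single particle at $0$. Its analogue on the binary tree
is the continuous random energy model (CREM) \cite{DS,BK}, a solvable model of
a mean field spin glass.

Write $M_T$ for the highest position at time $T$. For constant $\sigma$, it lags
behind its linear term by a multiple of $\log T$ \cite{Br78}. Fang and Zeitouni
\cite{FZ} discovered that the lag has order $T^{1/3}$ when $\sigma'<0$, and
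conjectured that no profile produces a larger order. The coefficient was found
in \cite{NRR,MZ}, and for a wide class of profiles in \cite{Mal}. Maillard and
Zeitouni \cite[Theorem 1.1]{MZ} proved that if $\sigma'<0$ on $[0,1]$ then, in
our normalization,
\begin{equation}\label{eq-MZ}
M_T=\sqrt2\,T\int_0^1\sigma
-\frac{\alpha T^{1/3}}{\sqrt2}\int_0^1\sigma^{1/3}|\sigma'|^{2/3}
-\frac{\sigma(1)}{\sqrt2}\log T+O_P(1),
\end{equation}
where $-\alpha$ is the largest zero of the Airy function $\Ai$.

These results say where the highest particle is. We ask how much work it takes
to find it, and how high one can get with less. For homogeneous trees, such
questions go back to Karp and Pearl \cite{KP}, Aldous \cite{Al} and Pemantle
\cite{Pe}. For the CREM, Addario-Berry and Maillard \cite{ABM} found a threshold
speed: lower speeds are reached in linear time, and higher ones require
exponential time. (See \cite{Ho} for the related problem of sampling.) Legrand
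and Maillard \cite{LM} analyzed one algorithm, beam search, near the threshold.
To our knowledge, the optimal running time was known neither above the threshold
nor near it. We determine it in both cases.

The natural setting is a \emph{branching random walk} (BRW) with generations
$0,\ldots,T$, started from one particle at $0$. Each particle of generation $k-1$
independently has finitely many children, displaced from it by
$\xi_1,\ldots,\xi_\nu$. The law of $(\nu,\xi_1,\ldots,\xi_\nu)$ depends only on $k$.

At first only the root is visible. One step of an \emph{algorithm} consists of
\emph{opening} a visible particle, which makes its children and their positions
visible. The choice may depend on all that has been seen and on independent
randomness. Backtracking is allowed and computation is free. An algorithm has
\emph{budget} $Q$ if it opens at most $Q$ particles. Its output $\Malg$ is the
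highest visible position in generation $T$, or $-\infty$ if there is none.
\emph{Beam search of width $W$} opens the $W$ highest visible particles of
generation $k$ (all of them, if there are fewer), for $k=0,\ldots,T-1$ in turn.
We denote its output by $M_T^W$.

Our first result needs no assumption on the BRW.

\begin{theorem}\label{theo-beam}
For every BRW, every algorithm with budget $Q$, every integer $W\ge1$ and every
$x\in\mathbb R$,
$$P(\Malg\ge x)\le(1+1/W)^Q\,P(M_T^W\ge x).$$
\end{theorem}

Call a BRW \emph{Gaussian} if $\nu\ge1$ has a fixed law with $E\nu=e^r>1$ and
$E\nu^2<\infty$, and if, given $\nu$, each $\xi_i$ is a centered Gaussian of
variance $\int_{k-1}^k\sigma^2(s/T)ds$. The $\xi_i$ may be dependent. This covers
the CREM ($r=\log2$) and BBM observed at integer times ($r=1$). All remaining
results concern Gaussian BRWs. We parametrize budgets and widths by $L=L(T)$,
$$Q=Te^L,\qquad W=\lfloor e^L\rfloor,$$
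so that beam search respects the budget. We write $\OPT_T(L)=a_T+O(\delta_T)$ if,
for some constant $C$, as $T\to\infty$,
$$\sup_{\text{algorithms with budget }Q}P(\Malg\ge a_T+C\delta_T)\to0,
\qquad P(M_T^W\ge a_T-C\delta_T)\to1 .$$

Let $\up(\lambda)$ be the total upward variation of a function $\lambda$ on
$[0,1]$. For $b\ge0$ put
\begin{equation}\label{eq-v}
v(b)=\inf_\lambda\left\{\int_0^1\Big(\frac{\sigma^2(t)}{2\lambda(t)}
+r\lambda(t)\Big)dt+b\,\up(\lambda)\right\},
\end{equation}
the infimum being over positive functions of bounded variation. The integral
is minimized by $\lambda_\sigma=\sigma/\sqrt{2r}$, so that
$v(0)=\sqrt{2r}\int_0^1\sigma$. This is the threshold of \cite{ABM}. Let
$\hat\Sigma$ be the concave hull of $\Sigma(t)=\int_0^t\sigma^2$, and set
$$v_{\max}=\int_0^1\sqrt{2r\hat\Sigma'(t)}\,dt,\qquad
b_*=r\sup_{0<t<1}\frac{\hat\Sigma(t)-\Sigma(t)}{\hat\Sigma'(t)}.$$
The first of these is the limit of $M_T/T$, see \cite{BK}.

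\begin{theorem}\label{theo-large}
If $L\ge T^{1/3}$, then
$$\OPT_T(L)=Tv(L/T)+O(T^{1/3}).$$
Further, $v(b)=v_{\max}$ for $b\ge b_*$ and $v(b)<v_{\max}$ for $b<b_*$.
\end{theorem}

Thus, coming within $o(T)$ of the maximum costs $e^{(b_*+o(1))T}$ steps. Also, the
$O(T^{1/3})$ bound conjectured in \cite{FZ} for the maximum holds at every budget
with $L\ge T^{1/3}$.

For smaller budgets we can be much more precise. Let $\mu(\eps,L)$ be the lowest
Dirichlet eigenvalue of $-r\partial_z^2+\eps z$ on $(0,L)$. With
$\kappa=-\sigma'/\sigma$, define
$$a_T(L)=Tv(0)-T\int_0^1\lambda_\sigma(t)\,\mu(\kappa(t)/T,L)\,dt .$$

\begin{theorem}\label{theo-small}
Let $L\to\infty$. Assume that $L=O(T^{1/3})$, or that $\sigma'<0$ on $[0,1]$. Then
$$\OPT_T(L)=a_T(L)+O\Big(\frac{T\log L}{L^3}+\log T\Big).$$
\end{theorem}

For $L\ll T^{1/3}$ this reads $Tv(0)(1-(\pi^2+o(1))/(2L^2))$, so no algorithm
avoids the correction of Brunet and Derrida \cite{BD}. For $L\asymp T^{1/3}$ the
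error is logarithmic. For beam search in continuous time and $1\ll L\ll T$, the
leading correction to $Tv(0)$ is due to \cite{LM}. The bounds for all algorithms,
the error terms and the exponential regime are new.

Finally, we return to the model of \cite{FZ} and locate the budget at which the
maximum itself is found.

\begin{theorem}\label{theo-max}
Assume that $\sigma'<0$ on $[0,1]$. Fix $u>0$ and let $L=uL_c$, where
$$L_c=\Big(\frac{rT}{\min\kappa}\Big)^{1/3}\Big(\frac{\log T}{4}\Big)^{2/3}.$$
\begin{enumerate}
\item[(i)] Let $u<1$, $\gamma=(1-u^{3/2})/3$ and $\delta>0$. With probability
tending to $1$, uniformly over algorithms with budget $Q$,
$$M_T-\Malg\ge T^{\gamma-\delta}\quad\text{and}\quad
M_T-M_T^W\le T^{\gamma+\delta}.$$
\item[(ii)] For BBM and every $u>1$, $P(M_T^W=M_T)\to1$. For any Gaussian BRW, the
same holds when $u$ is large enough.
\end{enumerate}
\end{theorem}

We borrow several tools. The monotone coupling for selection is that of
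B\'erard and Gou\'er\'e \cite{BG}. The tube of width $T^{1/3}$ is from \cite{FZ}.
Slowly varying Airy eigenfunctions were used in \cite{NRR,MZ}, and strips with
two barriers in \cite{Mal,LM}. Charging each step of an algorithm for its small
chance of a large gain is an idea of \cite{Pe,ABM}. The only external result on
branching processes that we use is \eqref{eq-MZ}, in Theorem \ref{theo-max}(ii).

\section{Proofs}

We start with general BRWs. A \emph{forward search of width $W$} is an algorithm
that treats the generations in increasing order, and in each one selects at most
$W$ visible particles and then opens them. For a finite multiset
$U\subset\mathbb R$, let $[U]_W$ consist of its $W$ highest points. Write
$U\preceq U'$ if $|U|\le|U'|$ and, for each $i\le|U|$, the $i$th highest point of
$U$ is at most that of $U'$.

Fix $x$, $W$ and a finite family $S$ of \emph{sources}. These are additional
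particles, with given generations and positions, which are visible from the
outset and reproduce independently. For $k<T$, let $f_k(U)$ be the probability
of an output at least $x$ when particles at the positions $U$ are opened in
generation $k$ and beam search of width $W$ is run afterwards, using also the
sources of later generations.

\begin{lemma}\label{lem-beam}
\begin{enumerate}
\item[(i)] If $U\preceq U'$, then $f_k(U)\le f_k(U')$.
\item[(ii)] If beam search after generation $k$ is replaced by any forward search
of width $W$, the probability of an output at least $x$ is at most $f_k(U)$.
\item[(iii)] If $|U|\le W+1$, then $f_k(U)\le(1+1/W)f_k([U]_W)$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{lem-beam}}
Give the $i$th highest points of $U$ and $U'$ the same offspring displacements.
The two sets of children are then ordered. The order survives adding the sources
and applying $[\,\cdot\,]_W$, so (i) follows by backward induction on $k$. Any set
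of at most $W$ candidates is $\preceq$ the set of the $W$ highest ones. With (i),
a second backward induction gives (ii).

For (iii) we may assume $|U|=W+1$. Run the search from $U$, and call one highest
visible particle of generation $T$ the winner. Let $p_i$ be the probability that
the winner is at least $x$ and descends from the $i$th point of $U$. Since
$\sum_ip_i\le f_k(U)$, some $i$ has $p_i\le f_k(U)/(W+1)$. Fix this $i$, and erase
the $i$th point and all its descendants from the run. What remains is a forward
search of width $W$ from the other $W$ points, in which the erased subtree acts as
independent randomness. By (ii) and (i), $f_k(U)-p_i\le f_k([U]_W)$. \qed

\pf{Theorem \ref{theo-beam}}
Let $F(S)$ be the probability that beam search of width $W$, run from the sources
$S$ alone, has output at least $x$. Let $S'$ be obtained by replacing a source $o$
of generation $k<T$ by its random children. We claim that
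\begin{equation}\label{eq-step}
EF(S')\le(1+1/W)F(S).
\end{equation}
The searches from $S$ and $S'$ agree before generation $k$. Let $D\ni o$ be the
visible particles of generation $k$ in the first one, so that $F(S)=Ef_k([D]_W)$.
Averaging over the children of $o$ gives $EF(S')=Ef_k(U)$, where
$U=[D\setminus\{o\}]_W\cup\{o\}$. Since $|U|\le W+1$ and $[U]_W\preceq[D]_W$,
Lemma \ref{lem-beam} yields \eqref{eq-step}.

Now let $S_j$ be the visible unopened particles after $j$ steps of the algorithm.
The offspring displacements of the particle being opened are independent of the
past. By \eqref{eq-step}, $(1+1/W)^{-j}F(S_j)$ is a supermartingale. It starts
from $P(M_T^W\ge x)$, and the final value of $F(S_j)$ is $1$ if $\Malg\ge x$. \qed

\medskip
From here on the BRW is Gaussian and $T$ is large. The constants $c,C>0$ may
change from line to line. They depend on $\sigma$ and the law of $\nu$, and not on
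$T$, $L$ or the algorithm.

Let $X$ be a Brownian motion with variance $\sigma^2(s/T)$ at time $s$, started
under $P_{s,x}$ from $x$ at time $s$. Join each particle to its parent by an
independent bridge of $X$. An algorithm can generate the bridges of visible
particles itself, so we regard them as visible. The expected number of particles
of generation $k$ whose trajectory lies in a given set is $e^{rk}$ times the
probability that $X$ lies in it. Put
$$\cL=\partial_s+\tfrac12\sigma^2(s/T)\partial_x^2+r .$$
Given $C^1$ functions $\beta(s)$ and $\lambda(s)$, with $\lambda$ taking values
in $\Lambda=[\min\lambda_\sigma,\max\lambda_\sigma]$, the \emph{depth} of a point
$(s,x)$ is
$$z=(\beta(s)-x)/\lambda(s).$$
The next lemma converts a supersolution in a strip into a bound on all algorithms.

\begin{lemma}\label{lem-ub}
Let $L>1$ and $(\beta-L\lambda)'\ge0$. Suppose that $\Psi$ is $C^{1,2}$ on the strip
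$1\le z\le L$, where it satisfies $\cL\Psi\le0$ and $0\le\Psi\le Ae^{-z}$, and that
$\Psi\ge1$ on $z=1$. Start the BRW from $N$ visible particles at depth $z_0>1$.
Then, for any $Q$ and any algorithm with budget $Q$,
$$P(\Malg\ge\beta(T))\le CA\,(Ne^{-z_0}+Qe^{-L}).$$
\end{lemma}

\pf{Lemma \ref{lem-ub}}
Give a particle at $(k,x)$ the weight $e^{-r}$ if its trajectory has reached depth
$1$. Otherwise give it the weight $\Psi(k,x)$, read as $0$ if $z>L$. Stop the
algorithm when a particle of the first kind becomes visible. This happens if
$\Malg\ge\beta(T)$.

Suppose that a particle at $(k,x)$ is opened. The mean total weight of its
children is $e^r$ times the mean weight of a path $X$ under $P_{k,x}$. Let $\tau$
be the first time at which the depth of $X$ is outside $(1,L)$, capped at $k+1$.
If the depth at $\tau$ is less than $L$, then $e^r$ times the weight is at most
$e^{r(\tau-k)}\Psi(\tau,X_\tau)$. By It\^o's formula, this case contributes at most
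the weight of the opened particle. Otherwise, for $s\in[\tau,k+1]$, the depth $z_s$
of $X$ satisfies
$$\lambda(s)(z_s-L)=\beta(s)-L\lambda(s)-X_s\ge X_\tau-X_s .$$
Since $A\ge e$, the weight is then at most
$A\sup_se^{-z_s}\le Ae^{-L}\exp(C\sup_s|X_s-X_\tau|)$, and this case contributes at
most $CAe^{-L}$.

So each step raises the expected total weight of the visible unopened particles
by at most $CAe^{-L}$. The initial weight is at most $NAe^{-z_0}$. Apply Markov's
inequality. \qed

\medskip
For the lower bounds we use \emph{tubes}. A tube from time $j$ is the open region
between two continuous curves on $[j,T]$, containing $(j,0)$, together with a
target interval $I$. Write
$$n(s,x)=e^{r(T-s)}P_{s,x}(X\text{ stays in the tube},\ X_T\in I).$$

\begin{lemma}\label{lem-lb}
There is a constant $C_0$ with the following property. Let $A\ge T$ and
$j=\lceil C_0\log A\rceil<T$. Suppose that a tube from time $j$, with
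$I\subset[a,\infty)$, satisfies for all integers $k\in[j,T]$
$$\sup_xn(k,x)\le A,\qquad n(j,0)\ge1/A,$$
$$e^{r(k-j)}P_{j,0}(X\text{ stays in the tube until time }k)\le B.$$
Then $P(M_T^W<a-Cj)\le CT^{-2}$ whenever $W\ge A^CB$.
\end{lemma}

\pf{Lemma \ref{lem-lb}}
Let $q_k(x)$ be the probability that a particle at $(k,x)$ has a line of descent
that stays in the tube and ends in $I$. For $p_1,\ldots,p_\nu\in[0,1/T]$ we have
$1-\prod(1-p_i)\ge(1-\nu/T)\sum p_i$. Given $\nu$, the trajectory of each child has
the law of $X$. Backward induction therefore gives, with $c_1=E\nu^2/E\nu$,
$$q_k(x)\ge(1-c_1/T)^{T-k}\,\frac{n(k,x)}{AT}.$$
In particular $q_j(0)\ge cA^{-3}$. Consider the search from $(j,0)$ that opens the
particles that have stayed in the tube, and gives up if some generation contains
more than $A^5B$ of them. It gives up with probability at most $TA^{-5}\le A^{-4}$.
Hence it reaches $I$ with probability at least $A^{-4}$.

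Let $Z_k$ be the size of generation $k$ of the whole BRW. By convexity,
$E(1/Z_{k+1}\mid Z_k)\le E(1/\nu)/Z_k$. Choose $C_0$ so that
$(E(1/\nu))^j\le A^{-7}$. By Markov's inequality and a Gaussian tail bound, outside
an event of probability $3A^{-2}$ we have $A^5\le Z_j\le A^2e^{rj}$, and all
particles of generation $j$ lie above $-Cj$. Open all particles before generation
$j$, giving up if a generation exceeds $A^2e^{rj}$. Then run a translate of the
tube search from each particle of generation $j$. On the event just described,
all of these fail with conditional probability at most $e^{-A}$. We have built a
forward search of width at most $A^CB$, and Lemma \ref{lem-beam}(ii) applies. \qed

\medskip
We next solve the variational problem \eqref{eq-v}.

\begin{lemma}\label{lem-var}
The infimum in \eqref{eq-v} is attained by some $\lambda$ with values in $\Lambda$
and $\up(\lambda)\le\up(\lambda_\sigma)$. For any minimizer with values in
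$\Lambda$, the function $H(t)=\int_0^t(r-\sigma^2/(2\lambda^2))$ satisfies
\begin{equation}\label{eq-H}
0\le H\le b,\qquad H(1)=0,\qquad\int_0^1\sigma^2/\lambda=v(b).
\end{equation}
The function $v$ is nondecreasing and Lipschitz, and $v(b)\le v_{\max}$, with
equality if and only if $b\ge b_*$.
\end{lemma}

\pf{Lemma \ref{lem-var}}
For $b=0$ take $\lambda_\sigma$. For $b>0$, truncation to $\Lambda$ lowers both terms
in \eqref{eq-v}, and any $\lambda$ that does as well as $\lambda_\sigma$ has
$\up(\lambda)\le\up(\lambda_\sigma)$. Helly's theorem and lower semicontinuity give a
minimizer. It follows that $0\le v(b')-v(b)\le(b'-b)\up(\lambda_\sigma)$ for $b'>b$.

Adding $\delta{\bf 1}_{[0,t]}$ to a minimizer changes the integral by
$\delta H(t)+o(\delta)$. It raises $\up$ by at most $\max(-\delta,0)$, and leaves $\up$
unchanged if $t=1$. This gives $0\le H\le b$ and $H(1)=0$. Multiplying the minimizer
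by $1+\delta$ gives $\int\lambda H'+b\up(\lambda)=0$, which is the last identity in
\eqref{eq-H}.

Let $\bar\lambda=(\hat\Sigma'/2r)^{1/2}$, a nonincreasing function with values in
$\Lambda$, and let $\bar H$ be the corresponding $H$. On each component of
$\{\hat\Sigma>\Sigma\}$, $\hat\Sigma'$ is constant and equals the average of
$\sigma^2$. Elsewhere $\hat\Sigma'=\sigma^2$ a.e. Hence
$\bar H=r(\hat\Sigma-\Sigma)/\hat\Sigma'$, and both $\int\sigma^2/\bar\lambda$ and the
value of the functional at $\bar\lambda$ equal $v_{\max}$. So $v(b)\le v_{\max}$. If
equality holds, then $\bar\lambda$ is a minimizer and \eqref{eq-H} gives $b\ge b_*$.
Conversely, by convexity and integration by parts, every $\lambda$ satisfies
$$\int_0^1\Big(\frac{\sigma^2}{2\lambda}+r\lambda\Big)
\ge\int_0^1\frac{\sigma^2}{\bar\lambda}+\int_0^1\lambda\bar H'
\ge v_{\max}-b_*\up(\lambda),$$
so $v(b)\ge v_{\max}$ for $b\ge b_*$. \qed

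\pf{Theorem \ref{theo-large}}
We first bound all algorithms. Let $L>1$ be arbitrary. Mollifying a minimizer for
$b=L/T$ gives a smooth function with values in $\Lambda$ that is within $1/T$ of the
infimum. Rescale it to a function $\lambda$ on $[0,T]$, and define
$$\beta(0)=\lambda(0)z_0,\qquad
\beta'(s)=\frac{\sigma^2(s/T)}{2\lambda(s)}+r\lambda(s)+L(\lambda'(s))_+ .$$
Then $(\beta-L\lambda)'\ge0$, and $\Psi=e^{1-z}$ satisfies
$\cL\Psi=\lambda^{-1}(z\lambda'-L(\lambda')_+)\Psi\le0$ for $1\le z\le L$. By Lemma
\ref{lem-ub}, for $N$ initial particles at $0$, any budget $Q$ and any $L,z_0>1$,
\begin{equation}\label{eq-ub1}
P\big(\Malg\ge Tv(L/T)+Cz_0\big)\le C(Ne^{-z_0}+Qe^{-L}).
\end{equation}
Take $N=1$, $z_0=\log T$, and $L+2\log T$ in place of $L$. As $v$ is Lipschitz, the
upper bound follows, with an error $O(\log T)$.

For the lower bound fix $b>0$ and an integer $j\le T/2$. Let $\lambda$ and $H$ be given
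by Lemma \ref{lem-var} for the interval $[j/T,1]$ in place of $[0,1]$. Extending
$\lambda$ by a constant shows that this problem has value at least $v(b)-Cj/T$. So
$$f(s)=T\int_{j/T}^{s/T}\sigma^2/\lambda\quad\text{satisfies}\quad
f(T)\ge Tv(b)-Cj .$$
Use the tube $|x-f(s)|<T^{1/3}$, with its whole final section as target. By
Girsanov's theorem, for $j\le k\le k'\le T$,
\begin{align*}
&e^{r(k'-k)}P_{k,x}(X\text{ stays in the tube until time }k')\\
&\qquad=e^{TH(k'/T)-TH(k/T)}\,
E_{k,x-f(k)}\Big[e^{-\int_k^{k'}dX_s/\lambda(s/T)};\
\sup_{[k,k']}|X|<T^{1/3}\Big].
\end{align*}
The total variation of $1/\lambda$ is at most $C$. Integrating by parts, the
stochastic integral is $O(T^{1/3})$ on the event shown. If $x=f(k)$, this event has
probability at least $e^{-CT^{1/3}}$. By \eqref{eq-H}, the hypotheses of Lemma
\ref{lem-lb} hold with $A=e^{CT^{1/3}}$ and $B=Ae^{Tb}$, uniformly in $j$ and $b$.
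Hence, for some $C_1$, beam search of width at least $e^{Tb+C_1T^{1/3}}$ reaches
$Tv(b)-CT^{1/3}$ with probability tending to $1$.

If $L>2C_1T^{1/3}$, take $Tb=L-2C_1T^{1/3}$ and use that $v$ is Lipschitz. If
$T^{1/3}\le L\le2C_1T^{1/3}$, the lower bound follows from Theorem
\ref{theo-small}, whose proof uses only \eqref{eq-ub1} from the present one. \qed

\medskip
The finer estimates require a better choice of $\Psi$. From now on let
$$\lambda(s)=\lambda_\sigma(s/T),\qquad\eps(s)=\kappa(s/T)/T=-\lambda'(s)/\lambda(s).$$
Thus $|\eps|\le C/T$ and $|\eps'|\le C/T^2$. Given a $C^1$ function $\mu(s)$, put
$$\beta'=\lambda(2r-\mu),\qquad V=\mu-\eps z,\qquad h=\frac{\mu z-\eps z^2/2}{2r}.$$
In the coordinates $(s,z)$ we have $\cL=\partial_s+(2r-V)\partial_z+r\partial_z^2+r$.
Consequently $\cL e^{-z}=Ve^{-z}$ and, for any function $\phi(s,z)$,
\begin{equation}\label{eq-conj}
\cL(e^{h-z}\phi)=e^{h-z}\big(\phi_s+r\phi_{zz}+(V+R)\phi\big),\qquad
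R=h_s-\frac\eps2-\frac{V^2}{4r}.
\end{equation}

The Rayleigh formula gives $|\partial_\eps\mu(\eps,L)|\le L$, and hence
$|\mu(\eps,L)|\le r\pi^2L^{-2}+|\eps|L$. By scaling,
$\mu(\eps,L)=L^{-2}\mu(\eps L^3,1)$, so that
$L\partial_L\mu=3\eps\partial_\eps\mu-2\mu$. It follows that
\begin{equation}\label{eq-lip}
0\le a_T(L')-a_T(L)\le C(TL^{-3}+1)(L'-L),\qquad L'\ge L .
\end{equation}

Fix $K\ge1$, on which constants may now depend. Call $L$ \emph{moderate} if
\begin{itemize}
\item[(a)] $T^{1/4}/3\le L\le KT^{1/3}$, or
\item[(b)] $\sigma'<0$ on $[0,1]$ and $T^{1/3}\le L\le KT^{1/3}(\log T)^{2/3}$.
\end{itemize}
In case (a), as in \eqref{eq-ub1}, constants depend on $\sigma$ only through bounds
on $\|\sigma\|_{C^2}$ and $1/\min\sigma$. Choose $\mu(s)=\mu(\eps(s),L)$, so that
$\beta(T)-\beta(0)=a_T(L)$. Let $\phi(s,\cdot)$ be the corresponding eigenfunction,
normalized by $\phi_z(s,0)=1$, and let $d(z)=\min(z,L-z)$.

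\begin{lemma}\label{lem-strip}
For moderate $L$, the function $\Psi=e^{h-z}\phi$ satisfies, on $0\le z\le L$,
\begin{equation}\label{eq-Psi}
T^{-C}d(z)e^{-z}\le\Psi\le T^Cd(z)e^{-z},\qquad
|\cL\Psi|\le\frac{C\log T}{T}\,\Psi .
\end{equation}
For the tube $0<z<L$ with target $1\le z\le2$, we have $n\le T^C\Psi$ for all $s$,
and $n\ge T^{-C}\Psi$ for $s\le T/2$.
\end{lemma}

\pf{Lemma \ref{lem-strip}}
On the strip, $|V|\le C(L^{-2}+L/T)$ and $|\mu'(s)|\le CL/T^2$. Therefore $|h|\le C$
and $|R|\le C/T$. In the rest of this proof, primes denote derivatives in $z$.

We have $r\phi''=-V\phi$ with $V$ affine. So $\phi$ is concave, except possibly on an
interval adjacent to an endpoint, where it is convex and monotone. Thus $\phi$ is
unimodal. Let $\rho^2=L^{-2}+\max|V|/r$, and note that $\rho\to0$ and
$\rho L\le C\log T$. By Gronwall's inequality, $\rho^2\phi^2+\phi'^2$ lies between
$e^{-2\rho L}$ and $e^{2\rho L}$. Hence $|\phi'|\le T^C$ everywhere, and
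$|\phi'|\ge T^{-C}$ at both endpoints. As $\rho\to0$, we get $\phi\ge T^{-C}d(z)$ when
$d(z)\le1$, and unimodality extends this to all $z$. This proves the first part of
\eqref{eq-Psi}.

By \eqref{eq-conj}, the second part follows once we show that
$\omega=\partial_\eps\phi/\phi$ satisfies $|\omega|\le CT\log T$. Differentiating the
eigenvalue equation in $\eps$ gives
$$r(\phi^2\omega')'=(z-\bar z)\phi^2,\qquad\bar z=\partial_\eps\mu .$$
Here $\omega(0)=0$, and $\phi^2\omega'$ vanishes at both endpoints. So
$\bar z=\int z\phi^2/\int\phi^2$, and
\begin{equation}\label{eq-omega}
r\omega'(z)=\int_0^z(y-\bar z)\frac{\phi^2(y)}{\phi^2(z)}dy
=-\int_z^L(y-\bar z)\frac{\phi^2(y)}{\phi^2(z)}dy .
\end{equation}
Use the first expression to the left of the mode of $\phi$ and the second to its
right. This gives $|\omega|\le L^3/r$, which settles case (a).

In case (b) let $\ell=T^{1/3}$. Now $\eps\ge c/T$ and
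$\eps\bar z\le\mu\le\mu(\eps,\ell)\le C\ell^{-2}$. So $\bar z\le C\ell$, and
$V\le-cz/T$ for $z\ge C_2\ell$, with a suitable $C_2$. By the maximum principle,
$$\phi(y)\le\phi(z)\exp\big(-c\sqrt{z/T}\,(y-z)\big),\qquad C_2\ell\le z\le y\le L .$$
Inserting this in \eqref{eq-omega} gives $|\omega'|\le C\sqrt{zT}$ for $z\ge C_2\ell$
and, with unimodality, $|\omega'|\le C\ell^2$ for $z\le C_2\ell$. Thus
$|\omega|\le C(T+T^{1/2}L^{3/2})\le CT\log T$, and \eqref{eq-Psi} is proved.

Since $\Psi$ vanishes on both sides of the tube, It\^o's formula and \eqref{eq-Psi}
give, for $s\le s'\le T$,
\begin{equation}\label{eq-mart}
T^{-C}\le\frac{e^{r(s'-s)}
E_{s,x}[\Psi(s',X_{s'});\ X\text{ stays in the tube until }s']}{\Psi(s,x)}\le T^C .
\end{equation}
Taking $s'=T$ yields $n\le T^C\Psi$. For the reverse bound let $t_0=L^2/\log T$, so
that $t_0|V+R|\le C\log T$. By \eqref{eq-conj} and the comparison principle,
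$e^{z-h}n$ at time $T-t_0$ is at least $T^{-C}\int_1^2p_{t_0}(z,y)dy$, where $p_t$ is
the Dirichlet heat kernel of $r\partial_z^2$ on $(0,L)$. The standard bound
$$p_t(z,y)\ge c\,d(z)d(y)L^{-3}e^{-CL^2/t},\qquad t\le L^2,$$
shows that $n\ge T^{-C}\Psi$ at time $T-t_0$. Now apply \eqref{eq-mart} with
$s'=T-t_0$. \qed

\medskip
When $\sigma'<0$ we also need estimates without a lower barrier. Set
$$w=\alpha r^{1/3}\int_0^1\lambda_\sigma\kappa^{2/3},\qquad
a_T(\infty)=Tv(0)-wT^{1/3}.$$
For $\eps>0$ we have $\mu(\eps,L)=r^{1/3}\eps^{2/3}\alpha_Y$, where
$Y=L(\eps/r)^{1/3}$ and $\alpha_Y$ is the lowest Dirichlet eigenvalue of
$-\partial_y^2+y$ on $(0,Y)$. As $Y\to\infty$, $\alpha_Y$ decreases to $\alpha$, and it
solves $(\Ai/\Bi)(-\alpha_Y)=(\Ai/\Bi)(Y-\alpha_Y)$. The zero of $\Ai/\Bi$ at $-\alpha$
is simple, and $\log\Bi(y)\sim-\log\Ai(y)\sim\frac23y^{3/2}$. So
$\log(\alpha_Y-\alpha)\sim-\frac43Y^{3/2}$. For $L=uL_c$ and $\eps=\kappa/T$,
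\begin{equation}\label{eq-Y}
\tfrac43Y^{3/2}=\tfrac13u^{3/2}(\kappa/\min\kappa)^{1/2}\log T .
\end{equation}
Integrating over time, we obtain for each fixed $u>0$
\begin{equation}\label{eq-gap}
a_T(\infty)-a_T(uL_c)=T^{(1-u^{3/2})/3+o(1)} .
\end{equation}

\begin{lemma}\label{lem-half}
Assume $\sigma'<0$ on $[0,1]$. Define depth using $\mu=\alpha r^{1/3}\eps^{2/3}$, with
the root at depth $z_0=(\log T)^{2/3}$, so that $\beta(T)=a_T(\infty)+o(\log T)$. Fix
$u>0$ and let $L=uL_c$.
\begin{enumerate}
\item[(i)] With probability tending to $1$, no trajectory reaches depth $1$, and each
generation has at most $e^{L+(\log T)^2}$ particles of depth at most $L$.
\item[(ii)] Let $1\le\zeta=O(\log T)$. The expected number of particles of generation
$T$ whose trajectory avoids depth $1$, visits depth $L$ and ends at depth at most
$\zeta$ is at most $e^\zeta\,T^{-1+(1-u^{3/2})/3+o(1)}$.
\end{enumerate}
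\end{lemma}

\pf{Lemma \ref{lem-half}}
Let $\eta=T^{-1/3}\sqrt{\log T}$ and $y=((1-\eta)\eps/r)^{1/3}z$. Define
$$\chi_1=T^{1/3}\Ai(y-\alpha),\qquad\chi_2=\chi_1+c_2\Bi(y-\alpha),\qquad
\Psi_i=e^{h-z}\chi_i .$$
We work on $z\ge1$. There $\chi_1\ge c$ for $y\le\alpha$, while $\Bi(y-\alpha)>0$ for
$y\ge\alpha$. For a small fixed $c_2>0$ we thus have $\chi_2\ge\chi_1/2$, and the Airy
asymptotics give $|y\,\partial_y\chi_i|\le C(1+y^{3/2})\chi_i$. The Airy equation gives
$$(r\partial_z^2+V)\chi_i=\big((1-(1-\eta)^{2/3})\mu-\eta\eps z\big)\chi_i
\le\eta V\chi_i .$$
Also $h\le C$, $|h|\le CT^{-1/3}(y+y^2)$ and $R\le CT^{-4/3}(y+y^2)$. By
\eqref{eq-conj},
$$\cL\Psi_i\le T^{-1}\big((C-cy)\sqrt{\log T}+Cy^{3/2}+CT^{-1/3}y^2\big)\Psi_i .$$
For $y\le(\log T)^{3/4}$, a range that includes $z\le L$, the right side is at most
$CT^{-1}\sqrt{\log T}\,\Psi_i$. For larger $y$, we have
$\cL\Psi_1\le e^{-z}\exp(-c(\log T)^{9/8})$ and $V\le-1/T$. Put
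$$\Psi=\Psi_1+e^{-z}\exp(-(\log T)^{10/9}).$$
Recall that $\cL e^{-z}=Ve^{-z}$, and note that $\Psi_1\ge ce^{-z}$ wherever $V>0$. We
conclude that
\begin{equation}\label{eq-super}
\cL\Psi\le\frac{C\sqrt{\log T}}T\Psi\ \text{ on }z\ge1,\qquad
\cL\Psi_2\le\frac{C\sqrt{\log T}}T\Psi_2\ \text{ on }1\le z\le L .
\end{equation}

Since $\Psi\ge c$ on $z=1$, optional stopping bounds the expected number of first
arrivals at depth $1$ by
$Ce^{C\sqrt{\log T}}\Psi(0,0)\le Ce^{C\sqrt{\log T}}z_0e^{-z_0}$, which tends to $0$.
Likewise, in each generation, the expected number of particles that have avoided
depth $1$ and have depth at most $L$ is at most $\exp(L+(\log T)^{10/9})$. Markov's
inequality and a union bound give (i).

For (ii), let $g(s,x)=e^{r(T-s)}P_{s,x}(X\text{ avoids depth }1,\ z_T\le\zeta)$. We
claim that
\begin{equation}\label{eq-g}
g\le e^\zeta\,T^{-1+o(1)}\Psi\quad\text{on }z=L,\text{ uniformly in }s\in[0,T].
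\end{equation}
First let $s\ge s_0=T-T^{2/3}$. Remove the drift of $\beta-X$ by Girsanov's theorem
and integrate by parts. The function $\beta'/\sigma^2=(1-\mu/2r)/\lambda$ is
increasing, and $r-\beta'^2/(2\sigma^2)\le\mu\le CT^{-2/3}$. Therefore
$$g(s,x)\le Ce^{\zeta-(1-\mu/2r)z}\,
P_{s,\lambda z}\big(X>0\text{ on }[s,T],\ X_T\le\lambda(T)\zeta\big).$$
For $z=L$ this probability is at most $\exp(-c(\log T)^{4/3})$, which gives
\eqref{eq-g} for $s\ge s_0$. For $s=s_0$ and any $z\ge1$, the reflection principle
bounds it by $Cz\zeta^2T^{-1}e^{-cy^2}$. On the other hand,
$\Psi\ge cze^{-z}\exp(-Cy^{3/2}-CT^{-1/3}y^2)$ and $\mu z\le CT^{-1/3}y$. So
$g\le C\zeta^2e^\zeta T^{-1}\Psi$ at time $s_0$. By \eqref{eq-super}, the same bound
holds at all earlier times up to a factor $e^{C\sqrt{\log T}}$. This proves
\eqref{eq-g}.

On $z=L$, the asymptotics of $\Ai/\Bi$ and \eqref{eq-Y} give
$\Psi\le T^{(1-u^{3/2})/3+o(1)}\Psi_2$. Let $\tau$ be the exit time of $X$ from
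$1<z<L$. The expectation in (ii) equals
$E[e^{r\tau}g(\tau,X_\tau);\ \tau\le T,\ z_\tau=L]$. By \eqref{eq-super},
$$E[e^{r\tau}\Psi_2(\tau,X_\tau);\ \tau\le T]\le e^{C\sqrt{\log T}}\Psi_2(0,0)
\le T^{o(1)}.$$
Together with \eqref{eq-g}, these estimates give (ii). \qed

\pf{Theorem \ref{theo-small}}
We consider three ranges of $L$. Throughout, $K$ is chosen large enough.

\smallskip\noindent\emph{Moderate $L\ge T^{1/4}/2$.}
Take $\Psi$ from Lemma \ref{lem-strip}. For a large $C_3$, the function
$T^{C_3(2-s/T)}\Psi$ satisfies the hypotheses of Lemma \ref{lem-ub} with $A=T^C$.
Also $(\beta-L\lambda)'=\lambda(2r-\mu+\eps L)>0$. So for $N$ initial particles at $0$,
any budget $Q$, any $z_0>1$ and any moderate $L$,
\begin{equation}\label{eq-ub2}
P\big(\Malg\ge a_T(L)+Cz_0\big)\le T^C(Ne^{-z_0}+Qe^{-L}).
\end{equation}
Take $N=1$, $z_0=C_4\log T$, and $L+C_4\log T$ in place of $L$, with $C_4$ large. The
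upper bound follows by \eqref{eq-lip}.

For the lower bound, use the tube of Lemma \ref{lem-strip} from a time $j\le T/2$,
translated so that $(j,0)$ has depth $1$. The first two hypotheses of Lemma
\ref{lem-lb} hold with $A=T^C$. The sides of the tube have bounded slope, so the
probability of staying in it for one unit of time, from depth $z$, is at most
$Cd(z)\le T^Ce^L\Psi$. By \eqref{eq-mart}, the third hypothesis holds with
$B=T^Ce^L$. Apply this with $L-C_4\log T$ in place of $L$, and use \eqref{eq-lip}. For
$W=\lfloor e^L\rfloor$ we get
\begin{equation}\label{eq-lb2}
P\big(M_T^W<a_T(L)-C(TL^{-3}+1)\log T\big)\le CT^{-2}.
\end{equation}
Since $\log T\le C\log L$, this range is complete.

\smallskip\noindent\emph{The range $L<T^{1/4}$.}
Here we cannot afford to change $L$ by $\log T$, and we use Theorem \ref{theo-beam}.
Cut $[0,T]$ into $J$ blocks with integer lengths in $[L^4,3L^4]$. A block of length
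$m$ carries a Gaussian BRW with horizon $m$, whose profile obeys the same bounds as
$\sigma$. For it, $L$ is moderate of type (a) and $L\ge m^{1/4}/2$. Let $a^{(i)}$ be
the quantity $a_m(L)$ of the $i$th block, so that $\sum_ia^{(i)}=a_T(L)$.

Let $W'=\lceil L^4e^L\rceil$. Let $G_i$ be the output of beam search of width $W'$ on
block $i$, started from $W'$ particles at $0$. For some $C_5$,
\begin{equation}\label{eq-tail}
P\big(G_i\ge a^{(i)}+C_5L(\log L+y)\big)\le e^{-y},\qquad y\ge0 .
\end{equation}
To see this, take $N=W'$ and $Q=mW'$, and take both $z_0$ and the width of the strip
equal to $L+C_6\log L+y$, with $C_6$ large. For $y\le L$ use \eqref{eq-ub2} and
\eqref{eq-lip}. For $y>L$ use \eqref{eq-ub1}, the Lipschitz property of $v$, and the
fact that the term $mv(0)$ of the block exceeds $a^{(i)}$ by at most $CL^2\le CLy$.

By Lemma \ref{lem-beam}(i), $M_T^{W'}$ is stochastically dominated by the sum of
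independent copies of $G_1,\ldots,G_J$. By \eqref{eq-tail},
$E\exp((G_i-a^{(i)}-C_5L\log L)/(2C_5L))\le2$. Chernoff's bound and Theorem
\ref{theo-beam} now give, for any algorithm with budget $Te^L$,
$$P\big(\Malg\ge a_T(L)+3C_5JL\log L\big)\le e^{T/L^4}(2/L)^J\le(2e^3/L)^J\to0 .$$
As $JL\le T/L^3$, this is the upper bound.

By Lemma \ref{lem-beam}(ii), $M_T^W$ dominates the output of the search that keeps only
the highest particle at the start of each block. That output is a sum of beam search
outputs $G_i'$, one for each block. Each $G_i'$ dominates the endpoint of a single line
of descent, so $E(G_i')_-^2\le Cm$. With \eqref{eq-lb2}, the Cauchy--Schwarz
inequality gives $E(a^{(i)}-CL\log L-G_i')_+\le C$. Summing over $i$ and using Markov's
inequality, $M_T^W\ge a_T(L)-CJL\log L$ with probability tending to $1$.

\smallskip\noindent\emph{The range $L>2L_c$, with $\sigma'<0$.}
By \eqref{eq-gap}, $a_T(L)$ and $a_T(2L_c)$ both equal $a_T(\infty)+o(1)$. Lemma
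\ref{lem-half}(i) gives $M_T\le a_T(\infty)+o(\log T)$ with probability tending to $1$,
which bounds every algorithm. The lower bound follows from the one for $2L_c$, since
$M_T^W$ is stochastically increasing in $W$ by Lemma \ref{lem-beam}(ii). \qed

\pf{Theorem \ref{theo-max}}
The last paragraph shows that $|M_T-a_T(\infty)|\le C\log T$ with probability tending
to $1$. Part (i) follows from this, Theorem \ref{theo-small} and \eqref{eq-gap}.

For (ii), fix $u'\in(1,u)$ and define depth as in Lemma \ref{lem-half}. For BBM,
\eqref{eq-MZ} says that $M_T=a_T(\infty)-\lambda(T)\log T+O_P(1)$. So, with probability
tending to $1$, the maximal particle has final depth at most some
$\zeta=(1+o(1))\log T$. Apply Lemma \ref{lem-half} with $u'$. The expectation in its
part (ii) tends to $0$. Hence, with probability tending to $1$, all ancestors of the
maximal particle have depth less than $u'L_c$, and each is among the highest
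$e^{u'L_c+(\log T)^2}\le W$ particles of its whole generation. On this event beam search
opens these ancestors one after the other, and $M_T^W=M_T$. For a general Gaussian BRW
we can take $\zeta=C\log T$, and the same argument works once $u'$ is large. \qed

\section{Discussion}

In \cite{ABM}, an algorithm may ask for the position of any vertex of the binary tree,
visible or not. One such query can be simulated by $T$ openings, and one opening by two
queries. This changes $L$ by $O(\log T)$. Theorems \ref{theo-large} and \ref{theo-max}
therefore hold in that model too, as does Theorem \ref{theo-small} when $L\ge T^c$.

Theorem \ref{theo-beam} is informative once $W$ is of order $Q$, and this cannot be
improved in general. Take $T=2$, and let the root have $Q-1$ children at $0$. Let each
have one child, which is at $1$ with probability $1/Q$ and at $0$ otherwise. Exhaustive
search finds a particle at $1$ with probability tending to $1-1/e$. Beam search of
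width $o(Q)$ does so with probability tending to $0$.

In mean field spin glasses, dropping the monotonicity constraint from the Parisi
formula gives the energy reached by efficient message passing algorithms \cite{AMS}.
Formula \eqref{eq-v} interpolates between the two corresponding problems for the CREM:
the exponent of the running time is the price of violating monotonicity. We do not know
whether a similar formula describes exponential time algorithms for $p$-spin models.

For the CREM, we have found the cost of the exact maximum only up to a constant factor
in the exponent. The one missing input is the lower bound in \eqref{eq-MZ}, with an
error $o(\log T)$, for that model. We expect the following.

\begin{conjecture}
Theorem \ref{theo-max}(ii) holds for every Gaussian BRW and every $u>1$.
\end{conjecture}

\begin{thebibliography}{NRR15}
\bibitem[ABM20]{ABM} L. Addario-Berry and P. Maillard, The algorithmic hardness
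threshold for continuous random energy models, {\it Math. Stat. Learn.} {\bf 2},
pp. 77--101. arXiv:1810.05129.
\bibitem[Al98]{Al} D. Aldous, A Metropolis-type optimization algorithm on the infinite
tree, {\it Algorithmica} {\bf 22} (1998), pp. 388--412.
\bibitem[BG10]{BG} J. B\'erard and J.-B. Gou\'er\'e, Brunet--Derrida behavior of
branching-selection particle systems on the line, {\it Comm. Math. Phys.} {\bf 298}
(2010), pp. 323--342.
\bibitem[BK04]{BK} A. Bovier and I. Kurkova, Derrida's generalized random energy models
2: models with continuous hierarchies, {\it Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 40} (2004), pp. 481--495.
\bibitem[Br78]{Br78} M. Bramson, Maximal displacement of branching Brownian motion,
{\it Comm. Pure Appl. Math.} {\bf 31} (1978), pp. 531--581.
\bibitem[BD97]{BD} \'E. Brunet and B. Derrida, Shift in the velocity of a front due to a
cutoff, {\it Phys. Rev. E} {\bf 56} (1997), pp. 2597--2604.
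\bibitem[DS88]{DS} B. Derrida and H. Spohn, Polymers on disordered trees, spin glasses,
and traveling waves, {\it J. Statist. Phys.} {\bf 51} (1988), pp. 817--840.
\bibitem[EMS21]{AMS} A. El Alaoui, A. Montanari and M. Sellke, Optimization of
mean-field spin glasses, {\it Annals Probab.} {\bf 49} (2021), pp. 2922--2960.
\bibitem[FZ12]{FZ} M. Fang and O. Zeitouni, Slowdown for time inhomogeneous branching
Brownian motion, {\it J. Statist. Phys.} {\bf 149} (2012), pp. 1--9.
\bibitem[Ho23]{Ho} F.-H. Ho, Sampling from the Gibbs measure of the continuous random
energy model and the hardness threshold, arXiv:2308.00857 (2023).
\bibitem[KP83]{KP} R. M. Karp and J. Pearl, Searching for an optimal path in a tree with
random costs, {\it Artificial Intelligence} {\bf 21} (1983), pp. 99--116.
\bibitem[LM24]{LM} A. Legrand and P. Maillard, Time-inhomogeneous $N$-particle branching
Brownian motion and the continuous random energy model, arXiv preprint (2024).
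\bibitem[MZ16]{MZ} P. Maillard and O. Zeitouni, Slowdown in branching Brownian motion
with inhomogeneous variance, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 52}
(2016), pp. 1144--1160.
\bibitem[Ma15]{Mal} B. Mallein, Maximal displacement of a branching random walk in
time-inhomogeneous environment, {\it Stochastic Process. Appl.} {\bf 125} (2015),
pp. 3958--4019.
\bibitem[NRR15]{NRR} J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Power-like delay in time
inhomogeneous Fisher--KPP equations, {\it Comm. Partial Differential Equations} {\bf 40}
(2015), pp. 475--505.
\bibitem[Pe09]{Pe} R. Pemantle, Search cost for a nearly optimal path in a binary tree,
{\it Ann. Appl. Probab.} {\bf 19} (2009), pp. 1273--1291.
\end{thebibliography}
\end{document}
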